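\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Root}{root}
\DeclareMathOperator{\Parent}{parent}
\DeclareMathOperator{\Done}{done}
\DeclareMathOperator{\Sum}{sum}
\DeclareMathOperator{\Goal}{goal}
\DeclareMathOperator{\Step}{step}
\DeclareMathOperator{\Id}{id}

\begin{document}

\title{Tidemark: A Clockless 2D Array Architecture for Exact Union-Find and Matching Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A surface-code decoder must be accurate and must consume syndromes as fast as they are produced.
The recent Amatlas decoder runs on a planar array of processing elements (PEs) and removes the central controller by growing Union-Find (UF) clusters on a fixed schedule.
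That schedule, however, needs a global clock, departs from exact UF decoding, and takes a number of cycles per round that is linear in the code distance.
This paper presents Tidemark, a planar array with one PE per stabilizer that needs no controller, schedule, or clock.
For every syndrome and under arbitrary delays, Tidemark returns exactly the UF correction or, in a second mode, an exact minimum-weight correction.
Under circuit-level noise below a constant rate, it accepts one round per cycle at every code distance.
On a decoding graph of \(N\) nodes, the mean delay after the last round is \(O(\log^4 N)\) cycles for UF decoding and polylogarithmic for minimum-weight decoding.
These results are proved and asymptotic.
The array has not been implemented, and the noise rate covered by the time bound is far below that of current devices.
\end{abstract}

\section{Introduction}

A fault-tolerant quantum computer depends on a classical decoder that turns stabilizer measurements into corrections.
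For the surface code of distance \(d\), each measurement round delivers about \(d^2\) bits across a plane.
A decoder whose time per round grows with \(d\) eventually falls behind this stream, and a decoder that sacrifices accuracy requires more qubits.

The two standard algorithms are minimum-weight perfect matching (MWPM)~\cite{Dennis} and Union-Find (UF) decoding~\cite{DN}, which is simpler and less accurate.
Distributed UF decoders~\cite{Helios,Actis,LCD} spread the work over processing elements (PEs), and a controller holds back each growth step until all clusters have finished merging.

Amatlas~\cite{Amatlas} removes this controller from a two-dimensional array.
Each PE stores the \(r\) rounds of one stabilizer and sweeps over all of them repeatedly, and clusters grow once every \(d+1\) sweeps.
The correction is valid even if growth comes too early.
However, each growth period costs more than \(2(d+1)\) cycles per round, the PEs must share a clock, and the output need not be that of UF decoding.
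The reported threshold is 0.72\%, against 0.78\% for UF decoding.

Theory has not closed this gap.
Fowler argued that a planar array can perform exact matching in constant mean time per round~\cite{Fowler}, but the argument has been found incomplete~\cite{YLY}.
Recent proofs for exact UF and blossom decoding give quasi-polylogarithmic time with \(O(d^3)\) processors and no planar layout~\cite{YLY,MY}.
Planar automata with proven constant time per round~\cite{SBL} follow their own rules and reproduce neither decoder.

This paper presents Tidemark, which keeps the layout of Amatlas and replaces its sweeps by evaluation on demand.
A node works only when a nearby cluster needs its result, and it waits only for its neighbors.
We make three contributions.

\begin{itemize}
\item A local growth rule that surrounds the UF clusters with zones containing every minimum-weight correction, so that exact matching splits into independent problems (Theorem~\ref{thm:zones}).
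\item A planar array without any global signal whose output, for every syndrome and all delays, is exactly the UF correction or an exact minimum-weight correction (Theorem~\ref{thm:exact}).
\item A proof that, below a constant noise rate, the array sustains one round per cycle in both modes with logarithmic queues and polylogarithmic response time (Theorem~\ref{thm:time}).
\end{itemize}

\section{Background and Related Work}

\subsection{Surface-Code Decoding}

Each stabilizer type has a decoding graph with one node per stabilizer and round, \(N=O(d^2r)\) nodes in total~\cite{Dennis}.
An edge represents an elementary error.
An error that flips a single node is a boundary edge, which ends in its own boundary leaf, and we do not count these leaves as nodes.
Every node has degree at most \(\Delta\) and a path to the boundary.
An edge joins equal or consecutive rounds of stabilizers at bounded distance, which includes the diagonal and hook edges of circuit-level noise.
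Edge \(e\) has an integer weight \(1\le w_e\le\omega\), and \(\Delta\) and \(\omega\) are constants.
For a subgraph \(P\), we write \(|P|\) for its number of edges and \(w(P)\) for their total weight.

Let \(E\) be the set of edges in error.
The defects are the nodes of odd degree in \(E\), and a correction is any edge set with the same odd-degree nodes.
The noise is local stochastic with rate \(p\) if
\begin{equation}
\Pr[E\supseteq X]\le p^{|X|}\quad\text{for every edge set }X.
\label{eq:noise}
\end{equation}
Local stochastic circuit-level noise satisfies \eqref{eq:noise} with \(p\) a constant multiple of the physical error rate~\cite{YLY}.

\subsection{Union-Find and Matching Decoding}

MWPM decoding returns a correction of minimum weight.
UF decoding grows all odd clusters at the same speed until each is even or reaches the boundary, and it then peels a spanning forest of the clusters~\cite{DN,DZ}.
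Setting every weight to 2 gives the usual growth by half edges, and general weights give weighted UF decoding~\cite{Huang}.

This growth is an instance of the moat growing of Goemans and Williamson~\cite{GW}.
Bateni, Hajiaghayi, and Marx~\cite{BHM} split Steiner forest instances by a second growth process that runs on a budget.
We borrow that idea for our zones, where it preserves the optimum exactly, and we adapt the degree counting of~\cite{GW} to bound their size.

\subsection{Distributed and Parallel Decoders}

Helios~\cite{Helios} and Actis~\cite{Actis} use one PE per node, and the Local Clustering Decoder~\cite{LCD} shares PEs among nodes.
All three synchronize their stages globally.
A clock can always be replaced by handshakes between neighbors~\cite{Awerbuch}, as Lake does for a local decoder~\cite{Lake}, but every node then works in every step.
Tidemark performs these handshakes only on request, in the spirit of demand-driven distributed simulation~\cite{Misra}.

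The closest earlier work is Fowler's~\cite{Fowler}.
It predicts constant mean time per round and a logarithmic finishing time for an asynchronous planar array backed by external memory.
The argument rests on the mean cost of alternating trees, and it treats conflicts and stalls between PEs informally.
Yoshida, Lake, and Yamasaki~\cite{YLY} note that it lacks the bounds on the separation of error clusters that a complete analysis needs.
They prove a threshold for UF decoding and a mean parallel time of \(\exp[O(\log\log d\,\log\log\log d)]\) for \(d\) rounds.
Mikami and Yamasaki~\cite{MY} prove the same time bound for sparse blossom without accounting for communication.
A determinant-based matching decoder has polylogarithmic depth, also with unrestricted communication~\cite{TY}.
Selub, Bhardwaj, and Lake~\cite{SBL} give a planar streaming automaton with constant memory per site and a stretched-exponential memory lifetime.

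\section{Tidemark Architecture}

\subsection{Overview}

As in Amatlas, each stabilizer has one PE, and each node occupies one of the \(r\) slots of its PE.
A slot holds a record of \(O(1)\) words of \(O(\log N)\) bits.
For every incident edge it also has an inbox, which keeps the latest record received from that neighbor.
Records travel in order over lanes between adjacent PEs.
A hook edge is relayed through an intermediate PE on its own lane, so the decoding graph is not modified.

We first define the process that the array computes and the program for one of its steps.
We then show how the PEs run these steps without a clock.

\subsection{Exact Decoding Within Zones}
\label{subsec:zones}

The process has an integer parameter \(\lambda\).
Every node has an inner radius \(\rho\) and an outer radius \(\sigma\), both initially zero, and boundary leaves keep zero radii.
An edge \(uv\) is \emph{tight} if \(\rho(u)+\rho(v)\ge w_{uv}\) and \emph{covered} if \(\sigma(u)+\sigma(v)\ge w_{uv}\).
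Tight edges connect the nodes into \emph{clusters}, and covered edges connect them into \emph{zones}.
Step \(t=0,1,\dots\) acts as follows on the clusters and zones present at its start.

\begin{enumerate}
\item A cluster is active if it has an odd number of defects and no tight boundary edge. Every active cluster receives \(\lambda\) credits.
\item A zone is active if it now holds a credit. Every active zone spends one credit.
\item The nodes of active clusters increment \(\rho\), and the nodes of active zones increment \(\sigma\).
\end{enumerate}

The inner layer is UF growth.
By induction \(\rho\le\sigma\), so every cluster lies in a zone and every active cluster lies in an active zone.
The \emph{UF mode} has \(\lambda=1\), where zones and clusters coincide, and the \emph{matching mode} has \(\lambda=9\).
For a subgraph \(P\), let \(y(P)\) count the pairs of a step and an active cluster of that step that meets \(P\).
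Let \(z(P)\) be the same count for zones.
We use three properties of the process.

\emph{Gains.}
An edge gains a unit whenever an endpoint increments \(\sigma\) in a step that began with the edge uncovered.
It gains at most \(w_e+1\le2w_e\) units, and at least \(w_e\) if it becomes covered.
The same holds for \(\rho\) and tight edges.
Every active cluster gives a unit to some edge, so \(O(N)\) credits are issued and the process ends after \(O(N)\) steps.

\emph{Cores.}
An active cluster \(S\) of step \(t>0\) is a union of clusters of step \(t-1\), one of which is active.
It therefore contains a node that is in an active cluster in all steps \(0,\dots,t\).
We fix such a node \(c(S)\), its core, and for the analysis we place the credits of \(S\) on it.
A node that holds a credit in step \(t\) has then been in an active zone in all steps \(0,\dots,t\).
In particular, every active zone contains such a node.

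\emph{Forests.}
For an edge set \(X\), let \(F_X\) be the forest that Kruskal's algorithm builds when it scans first \(X\) and then the covered edges in the order in which they become covered.
If two nodes are connected by \(X\) and the edges covered at step \(t\), their path in \(F_X\) uses only such edges.
A path \(Q\) in \(F_\emptyset\) thus meets each zone in a subpath, and each active zone gives at most two units per step to \(Q\).
The inner layer has its own forests, built from tight edges.
For paths in the outer and the inner forest, respectively, we obtain
\begin{equation}
w(Q)\le2z(Q),\qquad w(Q)\le 2y(Q).
\label{eq:path}
\end{equation}

\begin{theorem}
\label{thm:zones}
For \(\lambda=9\), every edge of every minimum-weight correction is covered at the end of the process.
\end{theorem}

\begin{IEEEproof}
Suppose that a minimum-weight correction \(M\) contains an edge \(e\) that is never covered.
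Contract every final cluster to a vertex.
Merge all boundary leaves and all clusters with a tight boundary edge into one further vertex.
The other clusters are even, so they have even degree in \(M\), and hence so does the merged vertex.
The edge \(e\) therefore lies on a simple cycle \(J\subseteq M\) of the contracted graph, possibly a loop.
No edge of \(J\) is tight.

Join consecutive edges of \(J\) by paths of the inner forest.
At the merged vertex, join the two ends if they lie in the same cluster, and otherwise extend each of them to a boundary leaf within its own cluster.
The added set \(Y\) has at most one path per cluster.
The subgraph \(\Gamma=J\cup Y\) is connected and has even degree at every node, so \(M\oplus\Gamma\) is a correction.
Minimality of \(M\) gives \(w(J)\le w(\Gamma\cap M)\le w(\Gamma\setminus M)\le w(Y)\).
With \eqref{eq:path}, it follows that
\begin{equation}
w(\Gamma)\le2w(Y)\le4y(\Gamma).
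\label{eq:cycle}
\end{equation}

Active clusters that meet \(\Gamma\) receive \(9y(\Gamma)\) credits.
Each is spent by a zone that contains the cluster, and a zone spends one credit per step, so \(z(\Gamma)\ge9y(\Gamma)\).
Since \(\Gamma\) is connected and \(e\) stays uncovered, every active zone that meets \(\Gamma\) touches an uncovered edge of \(\Gamma\) and gives it a unit.
Thus \(9y(\Gamma)\le z(\Gamma)\le2w(\Gamma)\le8y(\Gamma)\).
This forces \(y(\Gamma)=0\), which contradicts \eqref{eq:cycle} because \(w(\Gamma)>0\).
\end{IEEEproof}

A minimum-weight correction is therefore obtained by solving each final zone separately on its covered edges.

\subsection{The Step Program}
\label{subsec:program}

One step is computed by a synchronous program inside each zone.
A node starts by classifying its edges from the radii of its neighbors and clearing its correction bits.
In each \emph{tick}, it computes a new state from its own previous state and those of its neighbors across covered edges.
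The last state of a finished node remains readable.

The main routine is Algorithm~\ref{alg:echo}, a synchronous form of the echo algorithm with extinction~\cite{Tel}, which sums an input \(x(v)\) over a component.
A node starts with \(\Root(v)=\Id(v)\ge1\), no parent, and \(\Done(v)=0\).
When the echo runs on a cluster, a node with a tight boundary edge starts instead with root 0 and takes its first such edge as the parent edge.

\begin{algorithm}[t]
\caption{One tick of the echo at an unfinished node \(v\)}
\label{alg:echo}
\small
\begin{algorithmic}[1]
\State \(\mu\gets\) smallest root of a neighbor (\(\infty\) if none)
\If{\(\mu<\Root(v)\)}
  \State \(\Root(v)\gets\mu\); \(\Done(v)\gets0\)
  \State \(\Parent(v)\gets\) first neighbor with root \(\mu\)
\ElsIf{\(\Done(v)=0\)}
  \If{all neighbors have the root of \(v\), all children are done, and \(x(v)\) is known}
    \State \(\Sum(v)\gets x(v)+\sum_{\text{children }u}\Sum(u)\)
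    \State \(\Done(v)\gets1\)
  \EndIf
\ElsIf{\(\Root(v)=0\)} finish with total 0
\ElsIf{\(\Root(v)=\Id(v)\)} finish with total \(\Sum(v)\)
\ElsIf{\(\Parent(v)\) has finished} finish with its total
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:echo}
On a component of diameter \(D\), the echo ends within \(3D+2\) ticks after all inputs are known.
It builds a breadth-first forest from the nodes with the smallest initial root, and \(\Sum(v)\) is the sum over the subtree of \(v\).
Every node obtains the sum over the component, or 0 if some root is 0.
\end{lemma}

\begin{IEEEproof}
Suppose that a node \(u\) becomes done with root \(\Id(u)\).
The nodes that ever hold this root form a tree under their parent pointers.
When one of them becomes done with this root, all its neighbors hold the root and all its children are done.
By induction down the tree, the tree is closed under taking neighbors.
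It thus spans the component, and \(\Id(u)\) is the smallest root.
Hence nodes finish only with the smallest root, and finished nodes never block it.
This root reaches all nodes within \(D\) ticks and fixes their parents.
The sums reach the top by tick \(2D+1\), and the total reaches all nodes by tick \(3D+2\).
\end{IEEEproof}

The program first runs the echo on the tight edges with the defect bits as input.
A cluster is active exactly if its total is odd.
In UF mode this completes the step, and each node with an odd subtree sum sets the correction bit of its parent edge.
On an inactive cluster, this is the result of peeling the breadth-first forest.

In matching mode, the root of an active cluster adds \(\lambda\) to its credit counter.
A second echo on the covered edges sums the counters, where the input of a node is known once its first echo has finished.
If the total is positive, the zone is active and its root decrements its own counter, which may become negative.
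Otherwise all clusters of the zone are inactive, and the root computes a minimum-weight correction of the zone.

For this last task we use a standard reduction to perfect matching~\cite{Berman}.
Chain the boundary leaves of the zone by edges of weight zero, and declare one leaf a defect if the zone is odd.
Replace every edge by an edge of equal weight between two new ports.
Join the ports of each vertex into a clique of weight zero, with one extra member if the degree plus the defect bit is odd.
An edge set is then a correction exactly if it extends to a perfect matching inside the cliques.

For a zone of \(n\) nodes, this graph has \(O(n)\) vertices and edges.
A minimum-weight perfect matching is found in \(O(n^3)\) time with \(O(n)\) words~\cite{Gabow}.
These words are spread evenly over the slots of the zone, and a single token reaches any of them in \(O(n)\) ticks by walking around the echo tree.
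The root finally broadcasts the end of the step, so the program takes \(O(n^4)\) ticks.

\subsection{Decoding Without a Clock}
\label{subsec:async}

Each node keeps two counters.
The counter \(\Step(v)\) is the number of steps that it has completed, and \(\Goal(v)\) is the number that it must complete.
Loading a node performs step 0, in which all clusters are single nodes.
It sets \(\Step(v)=1\) and sends the first record.
A defect starts with both radii equal to 1, \(\lambda-1\) credits, and goal 2, and any other node starts with goal 1.
An empty inbox reads as all zeros.

Algorithm~\ref{alg:update} gives all later behavior.
A node of an active zone demands one more step from itself.
The demand spreads unchanged across covered edges and drops by one across other edges, because step \(t\) needs only the results of step \(t-1\) from outside the zone.

\begin{algorithm}[t]
\caption{Update of node \(v\) from its inboxes}
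\label{alg:update}
\small
\begin{algorithmic}[1]
\Statex \textsc{Demand}
\ForAll{neighbors \(u\)}
  \If{\(\sigma(u)+\sigma(v)\ge w_{uv}\)}
    \State \(\Goal(v)\gets\max\{\Goal(v),\Goal(u)\}\)
  \Else
    \State \(\Goal(v)\gets\max\{\Goal(v),\Goal(u)-1\}\)
  \EndIf
\EndFor
\Statex \textsc{Advance} (only if \(t=\Step(v)\) is below \(\Goal(v)\))
\If{step \(t\) has not started}
  \State start it if \(\Step(u)\ge t\) for all neighbors \(u\)
\ElsIf{the states needed for the next tick have arrived}
  \State run that tick
\EndIf
\If{the program has finished at \(v\)}
  \State update the radii; \(\Step(v)\gets t+1\)
  \State if the zone was active, \(\Goal(v)\gets\max\{\Goal(v),t+2\}\)
\EndIf
\Statex \textsc{Publish}
\State send the record to all neighbors if it has changed
\end{algorithmic}
\end{algorithm}

For the current and the previous step, the record contains the radii, the tick number, and the last two states.
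This suffices because a node cannot start step \(t+1\) before its neighbors complete step \(t\).
Likewise, it cannot run tick \(k+2\) before its neighbors across covered edges have run tick \(k+1\) or finished.
No value is overwritten while it is still needed, and by induction every computed state equals that of the synchronous program.

Each PE serves its slots from a first-in first-out queue without duplicates.
A loaded slot joins the queue when its record or an inbox changes, provided that its goal is at least 2 or would reach 2 under the demand rule.
An update of a slot outside the queue would change nothing.

It remains to show that enough steps are executed.
Let \(\delta_t(u,v)\) be the fewest edges uncovered at step \(t\) on a path from \(u\) to \(v\), and define
\begin{equation}
g_t(v)=\max\Bigl\{1,\ \max_{u,\,s<t}\bigl(s+2-\delta_t(u,v)\bigr)\Bigr\},
\end{equation}
where \(u\) ranges over the nodes in active zones of step \(s\).
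The value \(g_t\) is constant on each zone of step \(t\), changes by at most one across an edge, and increases with \(t\) to a limit \(g\).
Every rule that raises a goal preserves the invariant
\begin{equation}
\Step(v)\le\Goal(v)\le g(v).
\label{eq:inv}
\end{equation}

We call \(v\) \emph{busy} if \(g(v)\ge2\), and a connected component of busy nodes is an \emph{island}.
Only busy nodes ever enter a queue.
For an island \(I\), let \(\tau\) be its largest value of \(g\).
Let \(B\) bound both the diameter of its zones and the number of ticks of their programs in all steps, and put
\begin{equation}
H(I)=2\tau^2(B+1).
\end{equation}
A \emph{phase} is an interval in which every slot of \(I\) receives all records sent before the interval and is afterwards updated or found outside the queue.

\begin{lemma}
\label{lem:phases}
Within \(H(I)\) phases after an island \(I\) and its neighbors have been loaded, every node \(v\in I\) reaches \(\Step(v)=g(v)\) and leaves the queue permanently.
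\end{lemma}

\begin{IEEEproof}
We use stages \(t=1,\dots,\tau-1\).
At the start of stage \(t\), we assume that every node of \(I\) has completed each step \(s<t\) in which its zone is active.
Loading establishes this for \(t=1\).
Every edge covered at step \(t\) then passes the test of the demand rule.

A value \(g_t(v)\ge2\) is attained along a path in \(I\) with at most \(\tau-2\) uncovered edges, and we may take its length to be at most \(\tau(B+1)\).
A goal advances one edge per phase.
After \(\tau(B+1)\) phases, we therefore have \(\Goal(v)\ge g_t(v)\) throughout \(I\).

Now let \(j=1,\dots,t\), and suppose that all nodes with \(g_t\ge j\) have completed step \(j-1\).
The nodes with \(g_t\ge j+1\) form a union of zones of step \(j\), and their neighbors have \(g_t\ge j\).
They start step \(j\) within one phase and then run at least one tick per phase.
After \(t(B+1)\) phases, \(\Step(v)\ge g_t(v)\) throughout \(I\).
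An active zone of step \(t\) contains a node that was in an active zone in step \(t-1\), so it has \(g_t=t+1\).
This gives the assumption for the next stage.

Each stage takes at most \(2\tau(B+1)\) phases.
No zone of \(I\) is active after step \(\tau-2\), so \(g_{\tau-1}=g\) on \(I\).
By \eqref{eq:inv}, the records are final after the last stage, and one more phase empties the queues of these slots.
\end{IEEEproof}

\begin{theorem}
\label{thm:exact}
For every syndrome and all finite delays in loading, updating, and delivery, the array becomes idle with an output that does not depend on the delays.
In UF mode, the output is the correction of sequential UF decoding with breadth-first peeling.
In matching mode, it is a minimum-weight correction.
\end{theorem}

\begin{IEEEproof}
With finite delays every phase ends, so Lemma~\ref{lem:phases} applies.
A node that is not busy is a final zone by itself and has no defect.
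If the nodes of any other final zone are last active in step \(s\), they share a value \(g\ge s+2\).
Their last executed step is thus later than \(s\) and acts on the final, inactive zone.
The claims follow from Lemma~\ref{lem:echo} and Theorem~\ref{thm:zones}.
\end{IEEEproof}

\subsection{Completion and Corrections}

The correction bits remain in the slots.
If a host needs a completion signal, the four-counter method~\cite{Mattern} counts sent and received records in waves over a fixed spanning tree of the array, starting after the last round.
It reports \(O(d)\) cycles after the array becomes idle.
The decoding itself never waits for these waves.

\section{Evaluation}

\subsection{Timing Model}

Our evaluation is analytical.
A \emph{cycle} is an upper bound on the time of one slot update and on the time to deliver one record, and the PEs need not know this bound.
In a clocked realization, each lane carries at most one loaded and one updated record per cycle, so a cycle amounts to a constant number of word operations.
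Round \(i\) is loaded into all PEs at time \(a_i\), where \(a_{i+1}\ge a_i+1\).
The \emph{response time} runs from \(a_r\) until all queues are permanently empty, and it excludes the transfer of the result to a host.

\begin{theorem}
\label{thm:time}
There are constants \(p_0>0\) and \(c\), independent of \(d\) and \(r\), with the following property.
For \(p\le p_0\) and every integer \(L\ge1\), with probability at least \(1-2Ne^{-L}\), no queue ever holds more than \(L\) slots and the response time is at most \(cL^{b+3}\) cycles.
Here \(b=1\) in UF mode and \(b=12\) in matching mode.
\end{theorem}

Summing this tail gives a mean response time of \(O(\log^{b+3}N)\).
If \(r=d\) rounds are loaded at full speed, the mean decoding time is \(1+o(1)\) cycles per round, which is optimal for an array that reads one round per cycle.
The next three subsections prove the theorem.

\subsection{Queue Length}

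Let \(v\) be a busy node of round \(i\), and let \(\ell\) be the last round of its island \(I\).
We say that \(v\) is \emph{pending} at round \(j\) if
\begin{equation}
i\le j\le \ell+1+(L+1)H(I).
\label{eq:pending}
\end{equation}

\begin{lemma}
\label{lem:queue}
If no PE has more than \(L\) nodes pending at the same round, then no queue exceeds \(L\) slots, and the response time is at most \((L+1)\max_IH(I)\).
\end{lemma}

\begin{IEEEproof}
While no queue exceeds \(L\), every interval of \(L+1\) cycles is a phase.
By Lemma~\ref{lem:phases}, an island then leaves the queues within \((L+1)H(I)\) cycles after round \(\min\{\ell+1,r\}\) is loaded.
Suppose that a queue first exceeds \(L\) at a moment when \(j\) is the latest loaded round.
Rounds are at least one cycle apart, so every slot in this queue satisfies \eqref{eq:pending}, contrary to the hypothesis.
\end{IEEEproof}

The hypothesis always holds for \(L=r\).
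At any noise rate, UF mode therefore takes \(O(\tau^2(D+1))\) cycles per round, where \(\tau\) is the largest goal and \(D\) is the largest cluster diameter.

\subsection{Size of the Islands}

We show that a large island requires a connected subgraph in which a constant fraction of the edges are errors.
The following lemma holds equally for the inner layer, with clusters and tight edges in place of zones and covered edges.

\begin{lemma}
\label{lem:forest}
Build a subforest \(U\) of \(F_X\) from a possibly empty subtree contained in \(X\), in stages \(t\) that decrease from the last step to 0.
Let stage \(t\) add paths whose edges are in \(X\) or covered at step \(t\).
Suppose that each end of an added path is already in \(U\) or lies in an active zone in all steps \(0,\dots,t\).
If \(n_t\) active zones of step \(t\) meet \(U\) just before stage \(t\), then \(|U\setminus X|\le2\sum_tn_t\) at the end.
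\end{lemma}

\begin{IEEEproof}
Fix \(t\), and let \(U'\) be the forest just before stage \(t\).
All edges of the final \(U\setminus X\) that are uncovered at step \(t\) belong to \(U'\).
Contract the components formed by \(X\) and the edges covered at step \(t\).
By the construction of \(F_X\), the remaining edges of \(U'\) form a forest on the contracted vertices.

Call a vertex hot if it contains one of the \(n_t\) zones.
A vertex of degree one contains a leaf of \(U'\), and this leaf is in an active zone of step \(t\) or in the initial subtree.
All vertices of degree one, with at most one exception, are therefore hot.
A tree on \(k\) vertices has degree sum \(2k-2\), so the hot vertices have total degree at most \(2n_t\).
Step \(t\) thus gives at most \(2n_t\) units to \(U\setminus X\), and every edge of \(U\setminus X\) gains at least one unit in some step.
\end{IEEEproof}

\begin{lemma}
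\label{lem:witness}
Let \(\kappa=\lambda(4\omega+2)\), and let \(P\) be a connected subgraph without boundary edges.
Then \(P\) extends by errors and covered edges to a connected subgraph \(W\) with \(m=|W\cap E|\) such that
\[
z(P)\le\kappa m,\qquad |W\setminus(P\cup E)|\le4\kappa m.
\]
\end{lemma}

\begin{IEEEproof}
We first trace the growth of zones back to clusters.
Let \(U\) start as the spanning tree of \(P\) in the outer forest \(F_P\).
For decreasing \(t\), mark every active zone of step \(t\) that meets \(U\).
For each marked zone, add the forest path from one of its nodes in \(U\) to the node that holds the credit it spends in step \(t\).
With \(n\) marks in total, we have \(z(P)\le n\), and Lemma~\ref{lem:forest} gives \(|U\setminus P|\le2n\).
Call an active cluster of some step a sponsor if a marked zone spends one of the credits that it received in that step.
There are at least \(n/\lambda\) sponsors, and their cores lie in \(U\).

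We next trace the growth of clusters back to errors.
To remove the boundary, take two copies of the graph and of \(E\), and fuse each boundary edge with its copy into one edge of twice the weight.
Call the resulting error set \(\tilde E\).
A cluster with a tight boundary edge becomes an even cluster together with its copy.
By induction on the steps, the inner radii in both copies equal the original ones.
Each component formed by \(\tilde E\) and the tight edges of step \(t\) contains an even number of defects.
Every active cluster \(S\) therefore shares its component with another active cluster \(S'\).

Build a subforest \(V\) of the inner forest \(F_{\tilde E}\), starting from the empty set.
For decreasing \(t\), mark one copy of every sponsor of step \(t\), and mark every active cluster of step \(t\) that meets \(V\).
For each marked \(S\), add the path from \(c(S)\) to \(c(S')\).
If \(S\) met \(V\), also add the path from \(c(S)\) to a node where it did so.
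With \(n'\) marks in total, we have \(n\le\lambda n'\), and Lemma~\ref{lem:forest} gives \(|V\setminus\tilde E|\le2n'\).

The path from \(c(S)\) to \(c(S')\) leaves \(S\) through an edge that is not tight at step \(t\).
This edge is an error in \(V\), and it gains a unit from \(S\) in that step.
No edge gains more than \(2\omega+1\) units, so \(n'\le(2\omega+1)|V\cap\tilde E|\).

Let \(W\) be the union of \(P\), \(U\), and the projection of \(V\) to the original graph.
It is connected, because every component of \(V\) contains the core of a sponsor.
The projection at most halves the number of errors, so \(n'\le(4\omega+2)m\) and \(n\le\kappa m\).
Finally, \(|W\setminus(P\cup E)|\le2n+2n'\le4\kappa m\).
\end{IEEEproof}

Consider the graph formed by \(E\) and all edges at busy nodes.
A \emph{region} is a component of this graph that contains a busy node, so every island lies in a region.
Put \(A=12\kappa+1\).
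The \emph{mass} of a region \(R\) is the largest value of \(|W\cap E|\) over the connected subgraphs \(W\subseteq R\) with \(|W|\le A|W\cap E|\).
A region contains a defect, so its mass is at least 1.

\begin{lemma}
\label{lem:region}
In a region \(R\) of mass \(m\), the values of \(g\), the diameters of the zones in all steps, and the distances within \(R\) between nodes are at most \(Am\).
\end{lemma}

\begin{IEEEproof}
Let \(P\subseteq R\) be as in Lemma~\ref{lem:witness}, with
\begin{equation}
|P\setminus E|\le8z(P).
\label{eq:paid}
\end{equation}
The resulting \(W\) lies in \(R\) and satisfies \(|W|\le(8\kappa+4\kappa+1)|W\cap E|\).
Hence \(|W\cap E|\le m\), and both \(|P|\) and \(2z(P)\) are at most \(Am\).
We apply this to three choices of \(P\).

If \(\tau\) is the largest value of \(g\) in \(R\), some node of \(R\) lies in an active zone in all steps \(0,\dots,\tau-2\).
Taking this node as \(P\) gives \(\tau\le2z(P)\le Am\).
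For two nodes of one zone, we take their path in \(F_\emptyset\), which stays in the zone and satisfies \eqref{eq:paid} by \eqref{eq:path}.

For the distances, call a final zone with value \(g\ge2\) a source if it contains a zone that is active in step \(g-2\).
Every other busy final zone has an edge to a final zone whose value is larger by one, and so does every non-busy node adjacent to a busy node.
Choose one such edge for each of them.
The zones and nodes that lead to the same source form a cell.
If the source has value \(g\), it is reached through at most \(g-1\) chosen edges.

Given two nodes of \(R\), contract the cells and take a simple path between them in \(R\).
In each visited cell, connect the entry and the exit to a node of the source that lies in an active zone in all steps \(0,\dots,g-2\).
Use chosen edges between zones and paths of \(F_\emptyset\) within zones, and call the result \(P\).
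The cell contributes at least \(g-1\) to \(z(P)\).
It accounts for at most \(2(g-1)\) chosen edges and two edges of the contracted path, which is at most \(4(g-1)\) edges.
Each final zone contains at most two forest paths, so these paths have at most \(4z(P)\) edges in total by \eqref{eq:path}.
All remaining edges of \(P\) have no endpoint in a cell and are therefore errors.
This proves \eqref{eq:paid}.
\end{IEEEproof}

\subsection{Decoding Time}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:time}]
We count connected sets of errors, as in~\cite{KP}.
Let \(v\) be a node in a region of mass \(m\).
By Lemma~\ref{lem:region}, the region has a connected subgraph with at most \(2Am\) edges that contains \(v\) and at least \(m\) errors.
Such a subgraph is traced by a walk of length \(4Am\) from \(v\), so there are at most \((2\Delta^2)^{2Am}\) choices for a set of \(m\) of these errors.
Distinct regions share no edge.
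Put \(q=(2\Delta^2)^{2A}p\).
By \eqref{eq:noise}, given nodes \(v_1,\dots,v_k\) lie in distinct regions of masses \(m_1,\dots,m_k\) with probability at most
\begin{equation}
q^{m_1+\dots+m_k}.
\label{eq:joint}
\end{equation}
For \(q\le1/e\), some region has mass above \(L\) with probability at most \(N\sum_{m>L}q^m\le Ne^{-L}\).

In a region of mass \(m\), every zone has diameter \(O(m)\) and hence \(O(m^3)\) nodes.
Section~\ref{subsec:program} then gives \(B=O(m)\) in UF mode and \(B=O(m^{12})\) in matching mode.
Every island of the region thus has \(H(I)\le c_1m^{b+2}\) for a constant \(c_1\).
The region spans at most \(Am+1\le2Am\) rounds.
By \eqref{eq:pending}, a node of such a region can be pending at round \(j\) only if it belongs to one of the \(c_2Lm^{b+2}\) rounds ending at \(j\), for a constant \(c_2\).

Fix a PE and a round \(j\), and suppose that more than \(L\) nodes of the PE are pending at \(j\).
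Each region contributes at most \(2Am\) of them, so the masses of these regions sum to more than \(L/(2A)\).
Choose one pending node from each region, and let \(\theta=e^{4A}\).
Summing \eqref{eq:joint} over all such families of nodes and masses bounds the probability by
\begin{align*}
&\theta^{-L/(2A)}\prod_{m\ge1}\bigl(1+(\theta q)^m\bigr)^{c_2Lm^{b+2}}\\
&\qquad\le\exp\Bigl(-2L+c_2L\sum_{m\ge1}m^{b+2}(\theta q)^m\Bigr).
\end{align*}
Choose \(p_0\) so that \(q\le1/e\) and \(c_2\sum_mm^{b+2}(\theta q)^m\le1\) for \(p\le p_0\).
The bound is then at most \(e^{-L}\), and there are \(N\) pairs of a PE and a round.

With probability at least \(1-2Ne^{-L}\), all masses are therefore at most \(L\) and the hypothesis of Lemma~\ref{lem:queue} holds.
The response time is then at most \((L+1)c_1L^{b+2}\).
\end{IEEEproof}

\subsection{Comparison With Prior Work}

\begin{table}[t]
\caption{Mean Time to Decode \(d\) Rounds at Low Noise}
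\begin{center}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lcccl}
\toprule
Decoder & Output & Planar & Time & Basis \\
\midrule
Amatlas~\cite{Amatlas} & approx.\ UF & Yes & \(\Theta(d^2)\) & simulation \\
Yoshida et al.~\cite{YLY} & UF & No & quasi-polylog & proof \\
Mikami et al.~\cite{MY} & MWPM & No & quasi-polylog & proof \\
Takada et al.~\cite{TY} & MWPM & No & polylog & proof \\
Fowler~\cite{Fowler} & MWPM & Yes & \(O(d)\) & argument \\
Selub et al.~\cite{SBL} & own rule & Yes & \(O(d)\) & proof \\
Tidemark & UF & Yes & \(d+O(\log^4d)\) & proof \\
Tidemark & MWPM & Yes & \(d+O(\log^{15}d)\) & proof \\
\bottomrule
\end{tabular}
\label{tab:comparison}
\end{center}
\end{table}

Table~\ref{tab:comparison} summarizes the time bounds.
The nonplanar entries start with the whole syndrome already loaded, so they should be compared with our response time, which is the second term in the last two rows.

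Tidemark has the same order of PE count, link width, and memory as Amatlas.
It removes the clock and reduces the cycles per round from linear in \(d\) to \(1+o(1)\).
By Theorem~\ref{thm:exact}, its logical error rate equals that of sequential UF or MWPM decoding, with the same tie-breaking, under every noise model and at every noise rate.
It thus inherits their thresholds and effective distances, and the matching mode closes the accuracy gap to MWPM that Amatlas leaves open.

The response time improves the quasi-polylogarithmic bounds of~\cite{YLY,MY} to polylogarithmic ones, while using only \(O(d^2)\) PEs and accounting for all communication and queueing.
It is polylogarithmic like that of~\cite{TY}, but it needs only planar links.
The constant rate is the one that Fowler predicted.
To our knowledge, Tidemark is the first fully specified planar decoder for which this rate is proved together with exact output and tail bounds on queues and delay.
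The automaton of~\cite{SBL} does not match either decoder exactly, but it needs less memory.

\section{Discussion}

The exactness of Tidemark is unconditional, whereas Theorem~\ref{thm:time} needs \(p\le p_0\).
We have not optimized \(p_0\), and the value given by the proof is far below experimental error rates.
We therefore claim no gain in nanoseconds over Amatlas at \(d\le25\).
The hypothesis of Lemma~\ref{lem:queue} depends only on the syndrome, so it can be tested on sampled data before any hardware is built.

The two modes differ greatly in their constants.
In UF mode with all weights equal to 2, an isolated error between two nodes makes only its two defects busy.
In matching mode, the same error creates a zone that extends several edges in every direction, and each zone runs a sequential solver.
A smaller \(\lambda\) in Theorem~\ref{thm:zones} and a parallel solver are the main steps toward making this mode practical.

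We have kept \(r\) slots per PE so that the output is exact for every syndrome.
On the event of Theorem~\ref{thm:time}, a slot is no longer used once \(O(L^{b+3})\) further rounds have arrived.
A circular memory of that size therefore suffices for long streams, at an additional failure probability of at most \(2Ne^{-L}\).

\section{Conclusion}

Tidemark decodes the surface code on a planar array without a controller, a schedule, or a clock.
Evaluation on demand makes its output independent of all delays, and a credit-driven margin around the UF clusters makes exact matching local.
Below a constant noise rate, the array provably performs exact UF or minimum-weight decoding at one round per cycle with polylogarithmic response time.

\begin{thebibliography}{99}
\bibitem{Dennis} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, ``Topological quantum memory,'' \emph{J. Math. Phys.}, vol. 43, p. 4452, 2002.
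\bibitem{DN} N. Delfosse and N. H. Nickerson, ``Almost-linear time decoding algorithm for topological codes,'' \emph{Quantum}, vol. 5, p. 595, 2021.
\bibitem{Helios} N. Liyanage, Y. Wu, S. Tagare, and L. Zhong, ``FPGA-based distributed Union-Find decoder for surface codes,'' \emph{IEEE Trans. Quantum Eng.}, vol. 5, 2024.
\bibitem{Actis} T. Chan and S. C. Benjamin, ``Actis: A strictly local Union-Find decoder,'' \emph{Quantum}, vol. 7, p. 1183, 2023.
\bibitem{LCD} A. B. Ziad \emph{et al.}, ``Local clustering decoder as a fast and adaptive hardware decoder for the surface code,'' \emph{Nat. Commun.}, 2025.
\bibitem{Amatlas} T. Kasamura, L. Itoh, S. Tsuboi, H. Irie, and J. Kadomoto, ``Amatlas: A 2D array architecture for Union-Find decoding without global coordination,'' arXiv:2611.33665, 2026.
\bibitem{Fowler} A. G. Fowler, ``Minimum weight perfect matching of fault-tolerant topological quantum error correction in average \(O(1)\) parallel time,'' arXiv:1307.1740, 2013.
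\bibitem{YLY} S. Yoshida, E. Lake, and H. Yamasaki, ``Proof of a finite threshold for the union-find decoder,'' arXiv:2602.20238, 2026.
\bibitem{MY} R. Mikami and H. Yamasaki, ``Sparse-blossom decoding in \(o(1)\) time,'' arXiv:2609.12262, 2026.
\bibitem{SBL} N. Selub, A. Bhardwaj, and E. Lake, ``Local decoders for fault-tolerant quantum computation and translation-invariant stabilizer codes,'' arXiv:2609.11457, 2026.
\bibitem{DZ} N. Delfosse and G. Z\'emor, ``Linear-time maximum likelihood decoding of surface codes over the quantum erasure channel,'' \emph{Phys. Rev. Res.}, vol. 2, p. 033042, 2020.
\bibitem{Huang} S. Huang, M. Newman, and K. R. Brown, ``Fault-tolerant weighted union-find decoding on the toric code,'' \emph{Phys. Rev. A}, vol. 102, p. 012419, 2020.
\bibitem{GW} M. X. Goemans and D. P. Williamson, ``A general approximation technique for constrained forest problems,'' \emph{SIAM J. Comput.}, vol. 24, p. 296, 1995.
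\bibitem{BHM} M. Bateni, M. Hajiaghayi, and D. Marx, ``Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth,'' \emph{J. ACM}, vol. 58, no. 5, 2011.
\bibitem{Awerbuch} B. Awerbuch, ``Complexity of network synchronization,'' \emph{J. ACM}, vol. 32, p. 804, 1985.
\bibitem{Lake} E. Lake, ``Fast offline decoding with local message-passing automata,'' arXiv:2506.03266, 2025.
\bibitem{Misra} J. Misra, ``Distributed discrete-event simulation,'' \emph{ACM Comput. Surv.}, vol. 18, p. 39, 1986.
\bibitem{TY} Y. Takada and H. Yamasaki, ``Doubly-polylog-time-overhead fault-tolerant quantum computation by a polylog-time parallel minimum-weight perfect matching decoder,'' arXiv:2503.13601, 2025.
\bibitem{Tel} G. Tel, \emph{Introduction to Distributed Algorithms}, 2nd ed. Cambridge Univ. Press, 2000.
\bibitem{Berman} P. Berman, A. B. Kahng, D. Vidhani, and A. Zelikovsky, ``The T-join problem in sparse graphs: Applications to phase assignment problem in VLSI mask layout,'' in \emph{Proc. WADS}, 1999.
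\bibitem{Gabow} H. N. Gabow, ``Data structures for weighted matching and extensions to \(b\)-matching and \(f\)-factors,'' \emph{ACM Trans. Algorithms}, vol. 14, no. 3, 2018.
\bibitem{Mattern} F. Mattern, ``Algorithms for distributed termination detection,'' \emph{Distrib. Comput.}, vol. 2, p. 161, 1987.
\bibitem{KP} A. A. Kovalev and L. P. Pryadko, ``Fault tolerance of quantum low-density parity check codes with sublinear distance scaling,'' \emph{Phys. Rev. A}, vol. 87, p. 020304, 2013.
\end{thebibliography}

\end{document}
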